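\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Mean curvature flow from $p$-Laplacian reaction diffusion]{Motion by mean curvature for $p$-Laplacian diffusion problems with bistable reaction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

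\keywords{$p$-Laplacian; Allen--Cahn equation; transition layers; Brakke flow; integral varifolds; energy estimates}
\subjclass[2020]{35K92, 35K57, 35B25, 53E10, 49Q20}

\begin{abstract}
We determine the sharp interface limit of the equation
\[
u_t=\e^p\dv(|\nabla u|^{p-2}\nabla u)-F'(u),\qquad F(u)=\frac1{2n}|1-u^2|^n,
\]
on the flat torus of dimension $d\ge2$, for all $p>1$ and $n>1$. The initial data are arbitrary functions with values in $[-1,1]$ and bounded renormalized energy. On the time scale $\e^{-2}$, a subsequence of the energy measures converges for all times, through singularities, to an integral Brakke flow with velocity $\kappa H$, where $\kappa=\kappa(n,p)$ is explicit. This is the $p$-Laplacian counterpart of the theorems of Ilmanen, Soner and Tonegawa. The proof uses no parabolic monotonicity formula. It rests on an integral inequality of Modica type, on weighted estimates near the wells, and on the fact that all level sets in a layer have the same limit velocity.
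\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A reaction-diffusion equation with a balanced bistable nonlinearity and a small diffusion coefficient separates space into two phases, joined by thin transition layers. The basic example is the \emph{Allen--Cahn equation} \cite{AC},
\begin{equation}\label{eq:AC}
u_t=\e^2\Delta u+u(1-u^2),\qquad 0<\e\ll1 .
\end{equation}
In one dimension its layers move exponentially slowly \cite{CP,FH}. In higher dimensions they move by mean curvature on the time scale $\e^{-2}$. Mean curvature flow develops singularities, so a global statement requires weak solutions. Evans, Soner and Souganidis \cite{ESS} proved convergence to the level set flow. Ilmanen \cite{Ilm93} proved that the energy measures converge to a flow in the sense of Brakke \cite{Bra}, Soner \cite{Son} treated general initial data, and Tonegawa \cite{Ton} showed that the limit has integer multiplicity.

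This paper is concerned with the model
\begin{equation}\label{eq:model}
u_t=\e^p\Delta_pu-F'(u),\qquad F(u)=\frac1{2n}|1-u^2|^n,\qquad p>1,\quad n>1,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. Folino, Plaza and Strani \cite{FPS} studied \eqref{eq:model} on an interval and found three regimes. Layer patterns can be stationary if $n<p$, they persist for an exponentially long time if $n=p$, and they persist for an algebraically long time if $n>p$. Their analysis is based on the renormalized energy
\[
E_\e[u]=\int\Big[\frac{\e^{p-1}|\nabla u|^p}{p}+\frac{F(u)}{\e}\Big]dx
\]
and on the energy $c_p$ of a single transition.

Less is known in higher dimensions. Lou \cite{Lou} derived a curvature law for $p$-Laplacian interfaces by matched asymptotic expansions; see also \cite{ZY} on generation and propagation of interfaces. Very recently, Chen, Dai and Li \cite{CDL} proved that \emph{stationary} solutions with bounded energy converge to stationary integral varifolds for all $p,n>1$, extending the theorem of Hutchinson and Tonegawa \cite{HT}. For $p=n=2$, Freguglia and Inversi \cite{FI} extended to all dimensions the compactness theorem of R\"oger and Sch\"atzle \cite{RS}. Combined with an argument of Sato \cite{Sato}, this gives another proof of Ilmanen's theorem. To our knowledge, convergence of the evolution \eqref{eq:model} to a Brakke flow was not known for any $p\ne2$.

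We prove it for all values of the parameters. We work on $\T=\R^d/\mathbb Z^d$, $d\ge2$, and measure time in units of $\e^{-2}$, so that the problem becomes
\begin{equation}\label{eq:P}
\e^2u_t=\e^p\Delta_pu-F'(u),\qquad u(\cdot,0)=u_0^\e .
\end{equation}
The only assumption on the data is
\begin{equation}\label{eq:data}
u_0^\e\in W^{1,p}(\T),\qquad |u_0^\e|\le1,\qquad E_\e[u_0^\e]\le E_0 .
\end{equation}
Along a subsequence, the energy measures converge at every time $t\ge0$ to measures $\mu_t$ with the following properties (Theorem \ref{thm:main} and Corollary \ref{cor:level}).
\begin{itemize}
\item[(a)] For almost every $t$, the measure $\mu_t/c_p$ is an integral $(d-1)$-varifold with square integrable mean curvature $H$.
\item[(b)] For all $0\le t_1<t_2$ and all nonnegative $\phi\in C^1(\T\times[t_1,t_2])$,
\begin{equation}\label{eq:Brakke}
\int\phi\,d\mu_t\,\Big|_{t=t_1}^{t=t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\phi_t+\kappa H\cdot\nabla\phi-\kappa\phi|H|^2\big)\,d\mu_t\,dt .
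\end{equation}
With $q=p/(p-1)$ and $\mathrm B$ the Beta function, the mobility is
\begin{equation}\label{eq:kappa}
\kappa=\Big(\frac q{2n}\Big)^{1-2/p}\,\frac{\mathrm B(\frac12,1+\frac nq)}{\mathrm B(\frac12,1+\frac np)} .
\end{equation}
\item[(c)] The interface stays inside the level set flow. For instance, a ball of radius $R$ disappears at time $R^2/(2(d-1)\kappa)$, which is of order $\e^{-2}$ in the variables of \eqref{eq:model}.
\end{itemize}
Thus the three regimes of \cite{FPS} obey a single law when $d\ge2$.

\begin{rem}
The size of the torus plays no role. By even reflection, the results cover homogeneous Neumann conditions on a rectangular box. Curved boundaries are not treated here.
\end{rem}

The case $p\neq2$ differs from the classical one for a structural reason. Two vector fields govern the motion: the \emph{force} $-\e u_t\nabla u$, which approximates the mean curvature, and the \emph{energy flux} $-\e^{p-1}|\nabla u|^{p-2}u_t\nabla u$. They coincide when $p=2$. Ilmanen uses this twice, to complete the square in the monotonicity formula and to identify the transport term in \eqref{eq:Brakke}. When $p\ne2$ the two fields are different. Moreover, the energy and the dissipation do not directly control the force if $p>2$, or the flux if $p<2$.

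Three ingredients overcome these difficulties. The first is an integral form of the gradient bound of Modica \cite{Mod} and Caffarelli, Garofalo and Segala \cite{CGS}. It bounds the positive part of the discrepancy by the dissipation, with a weight that is singular at the wells. The second is a pair of weighted estimates showing that the region near the wells carries no force and no flux, once it is truncated at a suitable power of $\e$. For $p<2$ this requires an estimate of Agmon type for $u_t$. The third is a rigidity statement: all level sets of $u$ have the same velocity in the limit, even where the multiplicity exceeds one. It shows that the flux is asymptotic to $\kappa$ times the force.

For rectifiability and integrality at a fixed time we follow the scheme of \cite{HT,RS,FI}. In particular, the use of a rate for the positive discrepancy, and of Allard's strong constancy lemma \cite{All86} on normal lines, is as in \cite{FI}, where the slicing strategy is credited to Pigati and Stern \cite{PS}.

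The paper is organized as follows. Section \ref{sec:pre} collects the basic identities, and Section \ref{sec:modica} contains the estimate of Modica type. The region near the wells is studied in Section \ref{sec:deg} for $p\ge2$ and in Section \ref{sec:sing} for $p<2$. Section \ref{sec:fixed} describes the limit at a fixed time. In Section \ref{sec:dyn} we state and prove the main theorem.

\section{Standing waves and energy identities}\label{sec:pre}

\subsection{Standing waves}
For $u\in[-1,1]$ we write
\[
w=1-u^2,\qquad N=\frac np,\qquad g(u)=(qF(u))^{1/p}=\Big(\frac q{2n}\Big)^{1/p}w^N .
\]
Then $F'=-uw^{n-1}$ and $F''=(2(n-1)u^2-w)w^{n-2}\ge-1$. The increasing standing wave $\Phi$ solves $\Phi'=g(\Phi)$; see \cite[Section 2]{FPS}. Its energy and its drag coefficient are
\[
c_p=\int_\R(\Phi')^p=\int_{-1}^1g^{p-1}\,du,\qquad m_p=\int_\R(\Phi')^2=\int_{-1}^1g\,du .
\]
The constant in \eqref{eq:kappa} is $\kappa=c_p/m_p$.

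\subsection{Solutions and their regularity}
The functional $E_\e$ is lower semicontinuous on $L^2(\T)$ and convex up to a quadratic term. Hence \eqref{eq:P}--\eqref{eq:data} has a unique solution $u=u^\e$, which belongs to $C([0,\infty);W^{1,p})$, has $u_t\in L^2$, and satisfies the energy identity \cite{Bre}. The comparison principle gives $|u|\le1$.

We use the following notation, in which the dependence on $\e$ is omitted:
\begin{gather*}
D=\e\nabla,\qquad a=|Du|,\qquad \nu=\frac{Du}{a},\qquad A=a^{p-1}\nu,\qquad dm=\frac{dx}\e,\\
e=\frac{a^p}p+F(u),\qquad P=\frac{a^p}q-F(u)=a^p-e,\qquad z=\e u_t,\qquad Z=\e z .
\end{gather*}
On $\{a=0\}$, $\nu$ is a fixed unit vector. The energy measure is $\mu^\e_t=e\,dm$, and $P$ is the \emph{discrepancy}. Note that $m(\T)=1/\e$ and $|P|\le Ce$. The equation and the energy identity read
\begin{equation}\label{eq:basic}
Z=D\cdot A-F'(u),\qquad \mu_t^\e(\T)+\int_0^t\Ds\,dt'=\mu_0^\e(\T)\le E_0,
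\end{equation}
where $\Ds(t)=\int z^2\,dm$. We fix a time $t_\e\in(\e,2\e)$ at which $t\mapsto u(t)\in L^2$ is differentiable, the equation holds, and $\Ds(t_\e)\le2E_0/\e$. Given $T>0$, we put
\[
\av f=\int_{t_\e}^T\!\!\int_{\T}f\,dm\,dt .
\]
Throughout, $\e$ is small. The constants $c$, $C$ and those implied by $\lesssim$ are independent of $\e$ and of the parameter $\eta$ below, unless indicated. We shall often use that $m(\{w\ge\eta\})\le C_\eta$.

\begin{lem}\label{lem:reg}
There is $\alpha\in(0,1)$ such that the following hold.
\begin{itemize}
\item[(i)] $a\lesssim\max\{1,(\e^2/t)^{1/p}\}$ for $t>0$.
\item[(ii)] For $t\ge\e$, the functions $u$ and $Du$ are uniformly $\alpha$-H\"older continuous in the variables $(x/\e,t/\e^2)$, and $a\lesssim w^{\alpha/(1+\alpha)}$.
\item[(iii)] Near a point where $t\ge\e$, $w\ge\eta$ and $a\ge\eta$, the function $u$ is smooth. In the variables $(x/\e,t/\e^2)$, the size of the neighborhood and the bounds on each derivative can be taken to depend only on $\eta$.
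\end{itemize}
\end{lem}

\begin{proof}
The function $U(y,\tau)=u(\e y,\e^2\tau)$ solves $U_\tau-\Delta_pU=-F'(U)$. We apply the interior estimate for bounded solutions of $U_\tau-\Delta_pU=f$ with $f$ bounded and continuous. For every $p>1$, it bounds H\"older norms of $U$ and $\nabla U$ in terms of $d$, $p$, $\|U\|_\infty$ and $\|f\|_\infty$ (see \cite{DiB}, and \cite{Att,AR} for this formulation). This gives the first part of (ii). Applied to $U(\rho y,\rho^p\tau)$ with $\rho\le1$, it gives (i).

Moving a distance $r\e$, $r\le1$, in the direction $\pm\nu$ and using $|u|\le1$, we find $1-|u|\ge ar-Cr^{1+\alpha}$. Optimizing in $r$ completes (ii). Near the points in (iii), the equation is uniformly parabolic with a smooth nonlinearity, and Schauder theory applies \cite{LSU}.
\end{proof}

\subsection{Balance laws}
Let $\chi=\chi(u)\ge0$ be of class $C^1$, and let $\partial$ be $\partial_t$ or $\partial_{x_i}$. Then
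\begin{equation}\label{eq:bal}
\partial(\chi e)=D\cdot(\chi A\,\partial u)-\chi Z\,\partial u-\chi'P\,\partial u
\end{equation}
in distributions for $t>0$. If $\partial=\partial_{x_i}$, this holds at almost every fixed time.

To justify \eqref{eq:bal}, let $\psi=\phi\chi(u)$ with a test function $\phi\ge0$, and let $\tilde u$ be a translate of $u$ in the direction of $\partial$. By convexity,
\[
\int\psi\,\frac{|D\tilde u|^p-|Du|^p}p\ge-\int D\cdot(\psi A)\,(\tilde u-u).
\]
The functions $D\cdot(\psi A)$, $\partial u$ and $\partial\psi$ belong to $L^2$. Dividing by the size of the translation and letting it tend to zero from both sides, we get $\int\partial\psi\,a^p/p=\int D\cdot(\psi A)\,\partial u$. Together with \eqref{eq:basic}, this is \eqref{eq:bal}.

The two cases of \eqref{eq:bal} are
\begin{gather}
\frac d{dt}\int\phi\chi e\,dm=\int\Big(\phi_t\chi e-\chi zA\cdot\nabla\phi-\phi\chi z^2-\frac{\phi\chi'Pz}\e\Big)dm,\label{eq:loc}\\
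\dv S=-\chi z\,Du-\frac{\chi'P}\e\,Du,\qquad S:=\chi\,(eI-a^p\nu\otimes\nu).\label{eq:stress}
\end{gather}
Testing the equation with $\phi k(u)$, where $k$ is Lipschitz, also gives
\begin{equation}\label{eq:vir}
\int\phi\,(k'a^p+kF')\,dm=-\int\phi kZ\,dm-\e\int kA\cdot\nabla\phi\,dm .
\end{equation}
By H\"older's inequality, the right hand side is at most a constant times $\|k\|_\infty\|\phi\|_{C^1}((\e\Ds)^{1/2}+\e^{1/q})$.

\begin{lem}\label{lem:tail}
For $0<\eta\le1/3$, $0\le\phi\in C^1(\T)$ and almost every $t$, including $t_\e$,
\[
\int_{\{w<\eta\}}\phi e\,dm\lesssim\eta\int\phi e\,dm+\eta\|\phi\|_{C^1}\big((\e\Ds)^{1/2}+\e^{1/q}\big).
\]
In particular $\av{\one_{w<\eta}\,e}\lesssim\eta$.
\end{lem}

\begin{proof}
Take $k=-u\min\{w,\eta\}$ in \eqref{eq:vir}. Where $w<\eta$ we have $k'\ge1$ and $kF'\ge F$. Where $w>\eta$ we have $k'=-\eta$ and $kF'\ge0$. The test of this type is also used in \cite{CDL}.
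\end{proof}

\begin{defn}\label{def:cut}
Fix a smooth nondecreasing function $\chi_0$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. A \emph{cut-off} is either the constant $1$, or the function $\chi_0(w/s)$ of $u$ for some level $s=s_\e\to0$. A cut-off $\chi$ \emph{controls the force} if, for every $T$,
\begin{equation}\label{eq:force}
\lim_{\eta\to0}\limsup_{\e\to0}\av{\one_{w<\eta}\,\chi\,a|z|}=0,\qquad\lim_{\e\to0}\e^{-1}\av{|\chi'P|\,a}=0 .
\end{equation}
A cut-off $\omega$ \emph{controls the flux} if, for every $T$,
\begin{equation}\label{eq:flux}
\lim_{\eta\to0}\limsup_{\e\to0}\av{\one_{w<\eta}\,\omega\,a^{p-1}|z|}=0,\qquad\lim_{\e\to0}\e^{-1}\av{|\omega'Pz|}=0 .
\end{equation}
\end{defn}

If $p\le2$, then $a^2\lesssim a^p$ for $t\ge\e$. The Cauchy--Schwarz inequality and Lemma \ref{lem:tail} then show that $\chi=1$ controls the force. If $p\ge2$, then $a^{2p-2}\lesssim a^p$, and $\omega=1$ controls the flux. The two remaining cut-offs are constructed in Sections \ref{sec:deg} and \ref{sec:sing}.

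\section{An integral estimate of Modica type}\label{sec:modica}

Here we bound the positive part $P_+$ of the discrepancy by the dissipation. On the open set $\{a>0\}$ we have $|u|<1$, and $u$ is smooth. Let $K=D\cdot\nu$ be the rescaled mean curvature of the level sets, and let $\Pi=I-\nu\otimes\nu$. We have
\begin{gather*}
DP=(p-1)a^{p-1}Da-F'Du,\qquad D_\nu\nu=\frac{\Pi Da}a,\\
D\cdot A=(p-1)a^{p-2}D_\nu a+a^{p-1}K.
\end{gather*}
Therefore
\begin{equation}\label{eq:geom}
D_\nu P=a\,(Z-a^{p-1}K),\qquad D_\nu\nu=\frac{\Pi DP}{(p-1)a^p}.
\end{equation}

\begin{prop}\label{prop:modica}
Let $\lambda=\max\{1,2/q\}$. For almost every $t\ge\e$,
\[
\int_{\{P>0\}}\frac{P^{\lambda+1}a^{2-p}}{w^2}\,dm\lesssim\e^2\Ds(t).
\]
\end{prop}

\begin{proof}
Let $Q=(P-\delta)_+$ with $\delta>0$. Its support is a compact subset of $\{a>0\}$. Put
\[
\rho=\one_{Q>0}\,Q^{\lambda-1}a^{2-p},\qquad G=a^{p-1}K .
\]
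Since $Q\le a^p/q$ and $a\lesssim1$, we have $\rho\lesssim1$, both for $p\ge2$ and for $p<2$.

We start from the identity of Reilly type
\[
D\cdot(K\nu-D_\nu\nu)=K^2-\tr\big((D\nu)^2\big).
\]
Here $\tr((D\nu)^2)=a^{-2}|\Pi\,D^2u\,\Pi|^2\ge0$, and $DP\cdot D_\nu\nu\ge0$ by \eqref{eq:geom}. Multiplying by $Q^\lambda$ and integrating by parts, we obtain
\[
\int_{\{Q>0\}}\big(Q^\lambda K^2+\lambda Q^{\lambda-1}KD_\nu P\big)\,dm\ge0 .
\]
By \eqref{eq:geom}, this means
\[
\int_{\{Q>0\}}Q^{\lambda-1}(\lambda a^p-Q)K^2\,dm\le\lambda\int\rho ZG\,dm .
\]
Since $\lambda\ge2/q$, we have $\lambda a^p-Q\ge\lambda a^p/2$. Hence $\int\rho G^2\,dm\le2\int\rho ZG\,dm$, and so
\begin{equation}\label{eq:G}
\int\rho G^2\,dm\le4\int\rho Z^2\,dm\lesssim\e^2\Ds .
\end{equation}

We next prove a Hardy inequality. Let $k(u)=u/w$, so that $k'\ge w^{-2}\ge k^2$ and $kF'\le0$. From $(p-1)a^{p-2}D_\nu a=Z+F'-G$ we get
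\[
D\cdot(a^{1-p}\nu)=a^{2-2p}(2G-Z-F').
\]
Consequently
\[
D\cdot\big(kQ^{\lambda+1}a^{1-p}\nu\big)=\rho\Big[k'Q^2+(\lambda+1)kQ(Z-G)+k\frac{Q^2}{a^p}(2G-Z-F')\Big].
\]
Integrate over $\T$, discard the nonnegative term containing $-kF'$, and use $Q\le a^p$. This gives
\[
\int\rho\,\frac{Q^2}{w^2}\,dm\lesssim\int\rho\,\frac Qw\,(|Z|+|G|)\,dm .
\]
The Cauchy--Schwarz inequality and \eqref{eq:G} bound the left hand side by $C\e^2\Ds$. Now let $\delta\to0$.
\end{proof}

We shall use two consequences. First, let $r=1+2/\min\{p,q\}$, so that $r<3$. The integrand in Proposition \ref{prop:modica} is at least $cP^r$: use $a\lesssim1$ if $p\ge2$, and $a^p\ge P$ if $p<2$. H\"older's inequality then gives
\begin{equation}\label{eq:Pplus}
\int P_+\,dm\lesssim\e^{3/r-1}\Ds^{1/r}.
\end{equation}
Second, fix $L\in(1,p)$ with $L(n-q)<n$, and define the \emph{bad set}
\[
\mathcal B=\{a^p>L\,g(u)^p\}.
\]
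Off $\mathcal B$ we have $a\lesssim w^N$ and $|P|\lesssim w^n$. On $\mathcal B$ we have $w^N\lesssim a$ and $ca^p\le P\le a^p$. Hence
\begin{equation}\label{eq:bad}
\av{\one_{\mathcal B}\,a^{\max\{2p,\,p+2\}}\,w^{-2}}\lesssim\e^2 .
\end{equation}

\section{The degenerate case $p\ge2$: the force near the wells}\label{sec:deg}

For $p>2$ the energy does not bound $\int a^2\,dm$. We recover such a bound above a level $s$ which is so low that truncating there creates a negligible error.

\begin{prop}\label{prop:deg}
Let $p\ge2$ and $\beta=\max\{n/q-1,0\}$, and define $s$ by $s^{\beta+n-1}=\e^2$. Then $\chi=\chi_0(w/s)$ controls the force.
\end{prop}

\begin{proof}
We have $\beta<n-1$, $n-1-\beta\le N$ and $Lq\beta<n$. In particular,
\[
\delta_\e:=\e s^{-\beta}=s^{n-1}/\e\longrightarrow0 .
\]
We first show that
\begin{equation}\label{eq:vol}
\av{\one_{w>s}\,w^N}\lesssim1 .
\end{equation}
Use \eqref{eq:vir} with $\phi=1$ and $k=-u\psi(w)$, where $\psi(w)=w^{-\beta}$ for $w\ge s$ and $\psi(w)=s^{-\beta}(w/s)^n$ for $w\le s$. Then
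\[
kF'=u^2\psi w^{n-1},\qquad k'=-\psi+2u^2\psi',\qquad\psi w^{1-n}\le\e^{-2}.
\]
Let $w_0>0$ be a small constant. For $w<s$ we have $k'\ge0$. For $s<w<w_0$, off $\mathcal B$,
\[
k'a^p+kF'\ge\psi w^{n-1}\Big[u^2\Big(1-\frac{Lq\beta}n\Big)-Cw\Big]\ge c\,\psi w^{n-1}.
\]
For $s<w<w_0$, on $\mathcal B$,
\[
|k'|a^p\lesssim w^{-\beta-1}a^p\lesssim w^{-\beta-1-n}a^{2p}\le\e^{-2}a^{2p}w^{-2}.
\]
Moreover, Young's inequality gives $|kZ|\le\frac c2\psi w^{n-1}+Cz^2$. Finally, for $w\ge w_0$ all terms in \eqref{eq:vir} are bounded by $C(e+z^2)$. Integrating in time and using \eqref{eq:bad}, we get $\av{\one_{w>s}w^{n-1-\beta}}\lesssim1$. This implies \eqref{eq:vol}.

On $\mathcal B\cap\{w>s\}$ we have $\e w/a^{p-1}\lesssim\e w^{1-n/q}\le\delta_\e$. Hence, on this set,
\begin{equation}\label{eq:onB}
a^2\lesssim\delta_\e^2\,\frac{a^{2p}}{\e^2w^2},\qquad\frac{a^{p+1}}{\e w}\lesssim\delta_\e\,\frac{a^{2p}}{\e^2w^2}.
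\end{equation}
Off $\mathcal B$ we have $a^2\lesssim w^{2N}$. By \eqref{eq:bad}, \eqref{eq:vol} and \eqref{eq:onB},
\[
\av{\one_{s<w<\eta}\,a^2}\lesssim\eta^N+\delta_\e^2 .
\]
The first condition in \eqref{eq:force} follows by the Cauchy--Schwarz inequality.

The function $\chi'$ is supported in $\{s\le w\le2s\}$, and $|\chi'|\lesssim1/s$. Off $\mathcal B$, this gives $\e^{-1}|\chi'P|a\lesssim\delta_\e w^N\one_{w>s}$. On $\mathcal B$ we use the second bound in \eqref{eq:onB}. Therefore $\e^{-1}\av{|\chi'P|a}\lesssim\delta_\e$.
\end{proof}

\section{The singular case $1<p<2$: the energy flux near the wells}\label{sec:sing}

For $p<2$ the flux cannot in general be estimated by the Cauchy--Schwarz inequality. Indeed, even the standing wave has $\int(\Phi')^{2p-2}=\infty$ when $n(3-2p)\ge p$. We must show that $u_t$ itself decays near the wells. We test the equation for $u_t$ with a function that is quadratic below a threshold $h$ and almost linear above it. The error on the bad set is then independent of $u_t$.

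Let $s\in(0,1)$. We consider two kinds of threshold $h=h(u)$:
\begin{itemize}
\item[(I)] $h$ is a positive constant;
\item[(II)] $n\ge2p$ and $h=s^{3/4}\max\{w,s\}^\gamma$, where $\gamma=2N-\frac32$.
\end{itemize}

\begin{lem}\label{lem:weighted}
Let $1<p<2$ and $0<\delta\le1/2$. There are $w_0,\sigma_0>0$, depending only on $p,n,L,\delta$, such that for $0<\sigma\le\sigma_0$ the function
\[
Y=(w+s)^{-\sigma}Z^2(Z^2+h^2)^{(\delta-1)/2}
\]
satisfies
\begin{equation}\label{eq:weighted}
\av{\one_{w>s}\,e\,w^{-2}Y}\lesssim\e^{2+\delta}s^{-\sigma}+\av{\one_{w\ge w_0}Y}+\av{\one_{\mathcal B\cap\{w>s\}}\,a^pw^{-2-\sigma}h^{1+\delta}} .
\end{equation}
The last term is absent in case \textup{(I)}. The implied constant may depend on $\delta$ and $\sigma$, but not on $s$ or $h$.
\end{lem}

\begin{proof}
\emph{Step 1: the test functions.} Put $W=w+s$ and $\ell=2u/W$. Then $\ell'\ge\ell^2$ and $\ell'\ge2W^{-2}$. For $\zeta\in\R$, let $r=(\zeta^2+h^2)^{1/2}$ and
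\[
\Theta(\zeta,u)=W^{-\sigma}\,\frac{r^{1+\delta}-h^{1+\delta}}{1+\delta},\qquad f=\Theta_\zeta=W^{-\sigma}\zeta r^{\delta-1},\qquad k=\sigma\ell\Theta .
\]
We write $Y=\zeta f$, which agrees with the statement when $\zeta=Z$. A subscript $h$ denotes the partial derivative in $h$, and a subscript $u$ includes the dependence through $h$. We have
\begin{gather*}
\Theta_u=k+\Theta_hh',\qquad f_u=\sigma\ell f+f_hh',\qquad k_\zeta=\sigma\ell f,\\
f_\zeta=W^{-\sigma}(\delta\zeta^2+h^2)r^{\delta-3},\qquad f_h=(\delta-1)fh\,r^{-2}.
\end{gather*}
Since $f/\zeta$ decreases in $|\zeta|$ and $f_\zeta>0$, we have $Y/2\le\Theta\le Y$. Also
\[
0\le-\Theta_h=W^{-\sigma}h^\delta\big(1-(h/r)^{1-\delta}\big)\le W^{-\sigma}h^\delta\zeta^2r^{-2}\le Y/r .
\]
Finally, $\ell h'\le0$ and $f^2/f_\zeta=Yr^2/(\delta\zeta^2+h^2)$. These facts give
\begin{equation}\label{eq:alg}
|\Theta_h\zeta|\le Y,\qquad k_u\ge\frac{\sigma\ell'Y}2,\qquad\frac{f^2}{f_\zeta}\le\frac Y\delta,\qquad\frac{f_h^2}{f_\zeta}\le\frac Y{r^2}.
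\end{equation}

\emph{Step 2: the differential inequality.} We first compute as if $u$ were smooth. Differentiating the equation in time gives
\[
\e^2Z_t=D\cdot(MDZ)-F''Z,\qquad M=a^{p-2}\big(I+(p-2)\nu\otimes\nu\big).
\]
Note that $MDu=(p-1)A$ and $A\cdot M^{-1}A=a^p/(p-1)$. Evaluate the functions of Step 1 at $\zeta=Z$. We have
\[
\e^2\partial_t\Theta=f\,\e^2Z_t+k\,(D\cdot A-F')+\Theta_hh'Z .
\]
Integration by parts yields
\begin{align*}
-\e^2\frac d{dt}\int\Theta\,dm=\int\Big[&f_\zeta MDZ\cdot DZ+(f_uMDu+k_\zeta A)\cdot DZ\\
&+k_ua^p+F''Y+kF'-\Theta_hh'Z\Big]dm .
\end{align*}
Minimizing the first two terms with respect to $DZ$, we obtain
\begin{equation}\label{eq:diff}
\e^2\frac d{dt}\int\Theta\,dm+\int\big[k_ua^p+F''Y+kF'-|h'|Y-\mathcal E\big]dm\le0,
\end{equation}
where
\[
\mathcal E=\frac{a^p\,\big(p\sigma\ell f+(p-1)f_hh'\big)^2}{4(p-1)f_\zeta}.
\]

We only need \eqref{eq:diff} integrated over $(t_\e,T)$, with the nonnegative final value of $\int\Theta\,dm$ discarded. To prove this rigorously, use
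\[
\zeta=\frac{u(t+\e^2\lambda)-u(t)}\lambda,\qquad\lambda>0,
\]
in place of $Z$. This function is Lipschitz in $x$ and solves $\e^2\zeta_t=D\cdot(M_\lambda D\zeta)-c_\lambda\zeta$. Here $M_\lambda$ and $c_\lambda\ge-1$ are the averages of $M$ and $F''$ along the segments joining the values at the two times. The computation above applies to $\zeta$, with $M_\lambda$, $c_\lambda$ in place of $M$, $F''$.

Where $a(t)=0$, the cross term vanishes and the quadratic term is nonnegative. Where $a(t)>0$, the matrix $M_\lambda$ is comparable to $(a(t)+a(t+\e^2\lambda))^{p-2}I$ and tends to $M$. Since $p<2$, both $M_\lambda Du\cdot Du$ and $A\cdot M_\lambda^{-1}A$ are bounded. For fixed $s$ and $h$, the term corresponding to $\mathcal E$ is therefore at most $C\zeta^2$. As $\lambda\to0$, $\zeta\to Z$ in $L^2$ of space-time, and in $L^2(\T)$ at time $t_\e$. We pass to the limit by Fatou's lemma in $c_\lambda Y$ and by dominated convergence in the other terms. On $\{w=0\}$ we have $Z=0$ almost everywhere, and $F''Y$ is read as $0$.

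\emph{Step 3: absorption.} Fix $\iota>0$ with $(1+\iota)L<p$. By \eqref{eq:alg},
\[
\mathcal E\le\mathcal E_1+\frac{C\sigma^2}\delta\,\ell^2a^pY,\qquad\mathcal E_1=\frac{(1+\iota)(p-1)}4\,a^p\,\frac{(h')^2}{r^2}\,Y .
\]
For small $\sigma$, the second term is at most $\frac12k_ua^p$. Also $|kF'|\le2\sigma w^{n-2}Y$.

In case (I), $h'=0$ and $\mathcal E_1=0$. In case (II), $h'=-2\gamma uhw^{-1}\one_{w>s}$. Since $2N>n$, we have $|h'|\lesssim w^{2N-7/4}\le w^{1/4}w^{n-2}$. Moreover,
\[
p^2\gamma^2=(2n-3p/2)^2\le4n(n-1),
\]
because $n>2$. Off $\mathcal B$ we have $a^p\le Lqw^n/(2n)$, and hence
\[
\mathcal E_1\le\frac{(1+\iota)Lp\gamma^2}{2n}\,u^2w^{n-2}Y\le\frac{(1+\iota)L}p\;2(n-1)u^2w^{n-2}Y .
\]
This is a fixed fraction, smaller than one, of the leading part of $F''Y$. On $\mathcal B$ we use $Yh^2/r^2\le W^{-\sigma}h^{1+\delta}$ instead, which gives
\[
\mathcal E_1\lesssim\one_{w>s}\,a^pw^{-2-\sigma}h^{1+\delta}.
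\]

Thus, if $w_0$ and $\sigma$ are small, the bracket in \eqref{eq:diff} on $\{w<w_0\}$ is at least
\[
c\,(\sigma a^pW^{-2}+w^{n-2})Y
\]
minus the error on $\mathcal B$ just found. On $\{w\ge w_0\}$ it is at least $-CY$. At the initial time, $\Theta\le s^{-\sigma}|Z|^{1+\delta}$ and $\int Z^2\,dm=\e^2\Ds(t_\e)\lesssim\e$. H\"older's inequality gives $\int\Theta\,dm\lesssim\e^\delta s^{-\sigma}$ at $t_\e$. Integrating \eqref{eq:diff} proves \eqref{eq:weighted}.
\end{proof}

\begin{prop}\label{prop:sing}
Let $1<p<2$. If $n<2p$, then $\omega=1$ controls the flux. If $n\ge2p$, then $\omega=\chi_0(w/s)$, with $s^{N-1}=\e$, controls the flux.
\end{prop}

\begin{proof}
By Young's inequality, $a^{p-1}\lesssim e\,w^{-N}$.

\emph{The case $n<2p$.} Apply Lemma \ref{lem:weighted} with
\[
h=\e^3,\qquad s=\e^j,\qquad\delta=\min\{1/2,\,2/N-1\},\qquad\sigma\le1/j .
\]
Here $j$ is so large that $a^{p-1}\lesssim\e$ on $\{w\le s\}$, which is possible by Lemma \ref{lem:reg}(ii). The sets $\{w\le s\}$ and $\{|Z|\le h\}$ contribute $O(\e^{1/2})$ and $O(\e)$ to $\av{a^{p-1}|z|}$.

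Let $\Omega$ be the complement of these two sets. The right hand side of \eqref{eq:weighted} is $O(\e^{1+\delta})$, by H\"older's inequality on $\{w\ge w_0\}$. Since $Y\gtrsim|Z|^{1+\delta}$ on $\Omega$, we get
\[
\av{\one_\Omega\,e\,w^{-2}|z|^{1+\delta}}\lesssim1 .
\]
As $N(1+\delta)\le2$, H\"older's inequality and Lemma \ref{lem:tail} give
\[
\av{\one_{\Omega\cap\{w<\eta\}}\,e\,w^{-N}|z|}\lesssim\eta^{\delta/(1+\delta)} .
\]
This proves \eqref{eq:flux}.

\emph{The case $n\ge2p$.} Use the threshold (II), with $\delta=1/(8(\gamma+1))$ and $\sigma\le\gamma\delta$. Put $b=s^{3/4}$. Each term on the right of \eqref{eq:weighted} is $O(\e^2b^{\delta-1})$. This is clear for the first term. For the second, $Y\lesssim Z^2b^{\delta-1}$ on $\{w\ge w_0\}$. For the third, we use \eqref{eq:bad} and the following bound on $\mathcal B\cap\{w>s\}$:
\[
a^pw^{-2-\sigma}h^{1+\delta}\le b^{1+\delta}a^pw^{2N-7/2}\lesssim b^{1+\delta}s^{-3/2}a^{p+2}w^{-2}=b^{\delta-1}a^{p+2}w^{-2}.
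\]
We conclude that
\begin{equation}\label{eq:Ybound}
\av{\one_{w>s}\,e\,w^{-2}Y}\lesssim\e^2b^{\delta-1}\le\e^2s^{-3/4}.
\end{equation}

Where $w>s$ and $|Z|\le h$, we have $Y\gtrsim\e^2b^{\delta-1}w^{-\gamma(1-\delta)}z^2$. Since $2+\gamma(1-\delta)\ge2N$, the first inequality in \eqref{eq:Ybound} bounds the integral of $e\,w^{-2N}z^2$ over this set by a constant. By the Cauchy--Schwarz inequality and Lemma \ref{lem:tail}, the set contributes $O(\eta^{1/2})$ to $\av{\one_{s<w<\eta}\,e\,w^{-N}|z|}$.

Where $w>s$ and $|Z|>h$, we have $Y\gtrsim\e|z|h^\delta\ge\e|z|s^{1/8}$. Since $N\ge2$, we also have $w^{-N}\le w^{-2}s^{2-N}=w^{-2}s/\e$. By \eqref{eq:Ybound}, this set contributes $O(s^{1-1/8-3/4})$. Altogether,
\[
\av{\one_{s<w<\eta}\,e\,w^{-N}|z|}\lesssim\eta^{1/2}+s^{1/8}.
\]
This gives the first condition in \eqref{eq:flux}. It also gives the second, because $\e s=s^N$ implies $\e^{-1}|\omega'P|\lesssim\one_{s<w<2s}\,e\,w^{-N}$.
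\end{proof}

From now on, $\chi$ is a cut-off that controls the force, $\omega$ is one that controls the flux, and $S$ is the tensor \eqref{eq:stress} built with $\chi$.

\section{Transition layer structure of the limit}\label{sec:fixed}

This section deals with a single time. We use Allard's rectifiability theorem \cite[5.5]{All72}: a $(d-1)$-varifold with bounded first variation and almost everywhere positive lower density is rectifiable.

We also use his strong constancy lemma \cite{All86} in the following form (see \cite{DDG} and \cite[Lemma 2.5]{FI}). Let $\rho_j\ge0$ converge to a constant $\theta$ as measures on a ball. If $\nabla\rho_j=\dv M_j+G_j$ with $M_j,G_j\to0$ in $L^1$, then $\rho_j\to\theta$ in $L^1_{loc}$.

For a rectifiable measure $\mu$, we write $\delta\mu(X)=\int\dv_{T_x\mu}X\,d\mu$.

\begin{prop}\label{prop:fixed}
Let $t>0$ be a time at which the preceding fixed-time statements hold along a sequence $\e\to0$. Assume that $\mu_t^\e\to\mu$, and that
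\[
\Lambda_\e(t):=\Ds(t)+\int|\dv S|\,dm
\]
is bounded. Then $\mu/c_p$ is the weight of an integral varifold. Moreover,
\[
\int|P|\,dm\to0,\qquad\int S:\nabla X\,dm\to\delta\mu(X)\quad\text{for all }X\in C^1(\T;\R^d).
\]
\end{prop}

\begin{proof}
We may pass to subsequences, since the asserted limits depend only on $\mu$. By Lemma \ref{lem:tail}, $\int(1-\chi)e\,dm\to0$. So $\tilde\mu^\e:=\chi e\,dm\to\mu$. We may assume that $|P|\,dm\to\pi$ and $|\dv S|\,dm\to\vartheta$. We may also assume that the varifolds with weight $\tilde\mu^\e$ and planes $\nu^\perp$ converge to a varifold $V$. By \eqref{eq:Pplus}, there is $\sigma>0$ with $\int P_+\,dm\lesssim\e^{2\sigma}$. In particular $\chi P\,dm\to-\pi$.

\emph{Step 1: lower density.} We have $\tr S=\chi((d-1)e-P)$ and $S\le\chi eI$. Let $M(r)=\tilde\mu^\e(B_r(x))$ for $r<1/4$. The divergence theorem, applied to the field $y\mapsto S(y)(y-x)$, gives
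\begin{equation}\label{eq:mono}
rM'(r)\ge(d-1)M(r)-\int_{B_r(x)}\chi P\,dm-r\int_{B_r(x)}|\dv S|\,dm .
\end{equation}
Fix a small $\eta>0$. Let $\mathcal G_\e$ be the set of points $x$ such that $w(x)\ge\eta$ and, for all $r<1/4$,
\[
\int_{B_r(x)}P_+\,dm\le\e^\sigma M(r),\qquad\int_{B_r(x)}|\dv S|\,dm\le\eta^{-1}M(r).
\]
The Besicovitch covering theorem and Lemma \ref{lem:tail} give $\tilde\mu^\e(\T\setminus\mathcal G_\e)\le C\eta+o(1)$.

For $x\in\mathcal G_\e$, the gradient bound gives $M(\e)\ge c_\eta\e^{d-1}$. By \eqref{eq:mono},
\[
(\log M)'\ge\frac{d-1-\e^\sigma}r-\frac1\eta .
\]
Since $\e^\sigma\log\e\to0$, we get $M(r)\ge c_\eta r^{d-1}$ for $\e\le r<1/4$. Let $\mathcal G$ be a Hausdorff limit of the closures of the sets $\mathcal G_\e$. Then $\mu(\T\setminus\mathcal G)\le C\eta$, and $\mu(\overline{B_r}(x))\ge c_\eta r^{d-1}$ for $x\in\mathcal G$. Letting $\eta\to0$, we see that $\mu$ has positive lower $(d-1)$-density $\mu$-almost everywhere.

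\emph{Step 2: equipartition and rectifiability.} Passing to the limit in \eqref{eq:mono}, we find
\[
r\frac d{dr}\mu(B_r)\ge(d-1)\mu(B_r)+\pi(B_r)-r\vartheta(B_r)
\]
in the sense of distributions in $r$, for every center $x$. We have $\pi\le C\mu$. At $\mu$-almost every $x$, the ratio $\vartheta(B_r)/\mu(B_r)$ stays bounded as $r\to0$, and $\pi(B_r)/\mu(B_r)$ tends to $\varpi=\frac{d\pi}{d\mu}(x)$. If $\varpi>0$, then $r^{1-d-\varpi/2}\mu(B_r)$ is nondecreasing for small $r$. This contradicts Step 1. Hence $\pi=0$.

Since $S=\chi e\,\Pi-\chi P\,\nu\otimes\nu$, we obtain $\delta V(X)=\lim\int S:\nabla X\,dm$. Thus $V$ has bounded first variation. By Allard's theorem it is rectifiable, and so it is determined by $\mu$.

\emph{Step 3: integrality.} Let $x_0$ be a point at which $\vartheta(B_r)=O(r^{d-1})$ and the blow-up of $V$ is a plane with multiplicity $\theta>0$. This holds $\mu$-almost everywhere. Choose coordinates $(x',x_d)$ centered at $x_0$ in which the plane is $\{x_d=0\}$, and write $\nu=(\nu',\nu_d)$. Fix a small $\eta>0$.

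Dilating by $1/r$ replaces $\e$ by $\e/r$ and leaves $Du$ unchanged. It multiplies the energy by $r^{1-d}$ and $\int|\dv S|\,dm$ by $r^{2-d}$. We let $\e\to0$ and then $r\to0$, and take a diagonal sequence. This yields rescaled functions on $\mathcal C=B_2^{d-1}\times(-1,1)$, with new parameter again called $\e\to0$, such that
\begin{gather*}
\chi e\,dm\to\theta\,\mathcal H^{d-1}|_{\{x_d=0\}},\qquad\int_{\mathcal C\cap\{w\le\eta\}}e\,dm\le C\theta\eta,\\
\int_{\mathcal C}\big(|P|+a^p|\nu'|+(1-\chi)e+|\dv S|\big)\,dm+\int_{\mathcal C\cap\{|x_d|>1/4\}}e\,dm\to0 .
\end{gather*}
The bound on $\{w\le\eta\}$ comes from Lemma \ref{lem:tail}. The spatial estimates of Lemma \ref{lem:reg}(ii) are preserved.

Let $dl=dx_d/\e$, and let $0\le\psi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Put $\rho(x')=\int\psi(x_d)\chi e\,dl$. For $i<d$,
\[
\partial_i\rho=\sum_{j<d}\partial_j\int\psi\chi a^p\nu_i\nu_j\,dl+\int\big(\psi\,(\dv S)_i-\psi'\chi a^p\nu_i\nu_d\big)\,dl .
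\]
The strong constancy lemma gives $\rho\to\theta$ in $L^1(B_1^{d-1})$. By Chebyshev's inequality, for each $\e$ we can choose a vertical segment $\{x'\}\times(-1,1)$ along which
\begin{gather*}
\int e\,dl\to\theta,\qquad\int_{\{w\le\eta\}}e\,dl\le C\theta\eta,\\
\int\big(|P|+a^p|\nu'|\big)\,dl+\int_{\{|x_d|>1/4\}}e\,dl\to0 .
\end{gather*}
On $\{w\ge\eta/2\}$, the function $g(u)$ is bounded below and $a$ is bounded above. Using $a^p-g^p=qP$ and $a-|D_du|\le a|\nu'|$, we obtain there
\begin{equation}\label{eq:line}
\big||D_du|-g(u)\big|+\big|e-g(u)^{p-1}|D_du|\big|\le C_\eta\big(|P|+a^p|\nu'|\big).
\end{equation}

Consider a point of the segment with $|x_d|\le1/2$ and $w\ge\eta$. By Lemma \ref{lem:reg}(ii), it lies in an interval of length $c_\eta\e$ on which $w\ge\eta/2$. This interval carries energy at least $c_\eta$, so $|x_d|<1/3$ for small $\e$. If $D_du$ vanished at the point, then $|D_du|\le g(u)/2$ on an interval of length $c_\eta\e$. This is impossible for small $\e$, because the integral of \eqref{eq:line} tends to zero.

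Therefore the part of the segment where $|x_d|<1/2$ and $w>\eta$ consists of finitely many intervals. On each of them, $u$ passes monotonically from one of the values $\pm\sqrt{1-\eta}$ to the other. If there are $J$ such intervals, \eqref{eq:line} gives
\[
\theta=J\int_{\{1-u^2>\eta\}}g^{p-1}\,du+O(\theta\eta)+o(1).
\]
Letting $\e\to0$ and then $\eta\to0$, we conclude that $\theta/c_p$ is an integer.
\end{proof}

\section{Layer dynamics: motion by mean curvature}\label{sec:dyn}

We can now state the main result and assemble its proof.

\begin{defn}
A family $(\mu_t)_{t\ge0}$ of Radon measures on $\T$ is an \emph{integral Brakke flow with mobility $\kappa$} if the following hold. For almost every $t$, $\mu_t$ is the weight of an integral $(d-1)$-varifold and $\delta\mu_t(X)=-\int H\cdot X\,d\mu_t$. The field $H$ is in $L^2(d\mu_t\,dt)$ on bounded time intervals. Finally, \eqref{eq:Brakke} holds for all $0\le t_1<t_2$ and all nonnegative $\phi$ of class $C^1$.
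\end{defn}

\begin{thm}[convergence to Brakke's flow with $p$-Laplacian diffusion]\label{thm:main}
Let $d\ge2$, $p>1$ and $n>1$. Let $u^\e$ solve \eqref{eq:P} with data satisfying \eqref{eq:data}. Every sequence $\e\to0$ has a subsequence along which the following hold.
\begin{itemize}
\item[(i)] $\mu_t^\e\to\mu_t$ for every $t\ge0$, and $(\mu_t/c_p)_{t\ge0}$ is an integral Brakke flow with the mobility $\kappa$ of \eqref{eq:kappa}.
\item[(ii)] For every $T>0$,
\[
\int_0^T\!\!\int_{\T}\Big|\frac{\e^{p-1}|\nabla u^\e|^p}q-\frac{F(u^\e)}\e\Big|\,dx\,dt\to0 .
\]
\item[(iii)] $u^\e\to2\cdot\one_{\Omega_t}-1$ in $C([0,T];L^1(\T))$ for every $T$. The sets $\Omega_t$ have finite perimeter, and $c_p|\nabla\one_{\Omega_t}|\le\mu_t$ for every $t\ge0$.
\end{itemize}
\end{thm}

The proof uses three lemmas. We write $d\mu=d\mu_t\,dt$ on $\T\times[0,T]$.

\begin{lem}\label{lem:comp}
Along a subsequence, $\mu^\e_t\to\mu_t$ for every $t\ge0$, and $\mu_t/c_p$ is integral for almost every $t$. For every $T$ and every $X\in C^1(\T\times[0,T];\R^d)$,
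\begin{equation}\label{eq:comp}
\sup_{t_\e\le t\le T}\int(1-\omega)e\,dm\to0,\qquad\av{|P|}\to0,\qquad\av{S:\nabla X}\to\int_0^T\delta\mu_t(X)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{eq:loc} with weight $1-\omega$ and $\phi=1$. This bounds $\int(1-\omega)e\,dm$ on $[t_\e,T]$ by its value at $t_\e$ plus $\e^{-1}\av{|\omega'Pz|}$. Both tend to zero, by Lemma \ref{lem:tail} at $t_\e$ and by \eqref{eq:flux}.

By \eqref{eq:flux} and the Cauchy--Schwarz inequality on $\{w\ge\eta\}$, the quantity $\av{\omega a^{p-1}|z|}$ is bounded. Hence, by \eqref{eq:loc}, the functions $t\mapsto\int\phi\,\omega e\,dm$ have uniformly bounded variation on $[t_\e,T]$ for each $\phi\in C^1(\T)$. Helly's theorem and a diagonal argument give convergence for all $t>0$. A further subsequence converges at $t=0$.

In the same way, \eqref{eq:force} and \eqref{eq:stress} give $\int_{t_\e}^T\Lambda_\e\,dt\le C$. By Fatou's lemma, $\liminf\Lambda_\e(t)<\infty$ for almost every $t$. So $\mu_t/c_p$ is integral by Proposition \ref{prop:fixed}. The same proposition shows that, for every $\Lambda>0$ and almost every $t$,
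\[
\one_{\Lambda_\e(t)\le\Lambda}\Big(\int|P|\,dm+\Big|\int S:\nabla X\,dm-\delta\mu_t(X)\Big|\Big)\to0 .
\]
The expression in parentheses is uniformly bounded, and the set of times where $\Lambda_\e>\Lambda$ has measure at most $C/\Lambda$. We apply dominated convergence and then let $\Lambda\to\infty$.
\end{proof}

The next lemma shows that the values of $u$ are distributed as in the standing wave.

\begin{lem}\label{lem:prof}
For $b\in C_c(-1,1)$ and $\phi\in C(\T\times[0,T])$,
\[
\av{\phi\,b(u)}\to\frac1{c_p}\int_{-1}^1\frac bg\,du\int\phi\,d\mu .
\]
\end{lem}

\begin{proof}
Let $\Xi$ be a subsequential limit, on $\T\times[0,T]\times(-1,1)$, of the images of $dm\,dt$ under the map $(x,t)\mapsto(x,t,u)$. Integrate \eqref{eq:vir} in time, with $k\in C_c^1(-1,1)$ and $\phi$ of class $C^1$. The right hand side tends to zero. By \eqref{eq:comp}, we may replace $a^p$ by $g^p$ on the left. Since $k'g^p+kF'=g\,(kg^{p-1})'$, we get
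\[
\int\phi\,(kg^{p-1})'\,g\,d\Xi=0 .
\]
Hence $g\,\Xi=\mu'\otimes du$ for some measure $\mu'$. Finally, $e-g^p=qP/p$. Together with Lemma \ref{lem:tail}, this gives $\mu=c_p\mu'$.
\end{proof}

Formally, $-u_t\nu/|\nabla u|$ is the velocity of a level set of $u$. We now show that its limit does not depend on the level.

\begin{lem}\label{lem:vel}
Along a further subsequence, there is a field $v\in L^2(\mu;\R^d)$ with the following property. For all $b\in C_c(-1,1)$, all continuous $X$, and all intervals $I\subset[0,T]$,
\begin{equation}\label{eq:vel}
-\av{\one_I\,b(u)\,z\,\nu\cdot X}\to\frac1{c_p}\int_{-1}^1b\,du\int\one_I\,v\cdot X\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
The left hand side is at most $E_0^{1/2}\av{\one_I\,b(u)^2|X|^2}^{1/2}$ in absolute value. By Lemma \ref{lem:prof}, we may therefore assume that $I=[0,T]$, that $b$ is smooth, and that $X$ is smooth with compact support in $0<t<T$.

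The same bound and the Riesz representation theorem give a subsequence and a field $v$ such that \eqref{eq:vel} holds for one fixed smooth $b_0$ with $\int b_0=1$. Every smooth $b$ is the sum of $(\int b)\,b_0$ and a derivative $k'$, with $k\in C_c^\infty(-1,1)$. It thus suffices to prove
\begin{equation}\label{eq:rigid}
\av{k'(u)\,z\,\nu\cdot X}\to0 .
\end{equation}

Choose $c_0>0$ such that $g\ge2c_0$ on $\spt k$. Split the set $\{u\in\spt k\}$ into $\mathcal R$, where $a>c_0$, and $\mathcal R'$, where $a\le c_0$. We have $\av{\one_{\mathcal R}}\le C$. Since $|P|\ge c$ on $\mathcal R'$, we also have $\av{\one_{\mathcal R'}}\to0$.

Let $\mathcal N(\xi)$ be a smooth vector field that vanishes for $|\xi|\le c_0/2$ and equals $\xi/|\xi|$ for $|\xi|\ge c_0$. Write $\mathcal N_{ij}=\partial\mathcal N_i/\partial\xi_j$. By Lemma \ref{lem:reg}(iii), $k(u)\mathcal N(Du)$ is smooth. We expand
\[
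\iint\partial_t\big(k(u)\,\mathcal N(Du)\cdot X\big)\,dx\,dt=0
\]
and integrate by parts in space in the term containing $Du_t$. Since $u_t\,dx=z\,dm$ and $dx=\e\,dm$, the result is
\[
\av{k'(u)\,z\,\mathcal N(Du)\cdot X}=\av{z\,R\cdot X}+O(\e),\qquad R_i=\sum_jD_j\big(k(u)\mathcal N_{ij}(Du)\big).
\]
The field $R$ is uniformly bounded and vanishes outside $\mathcal R\cup\mathcal R'$. On $\mathcal R$ we have $(\mathcal N_{ij})=\Pi/a$. The term with $k'$ drops out, and
\[
R=-\frac ka\,(K\nu+2D_\nu\nu).
\]
By \eqref{eq:geom}, it follows that $|R|\lesssim|Z|+|DP|$ on $\mathcal R$.

By Lemma \ref{lem:reg}(iii), $DP$ and $D^2P$ are bounded on a ball of radius $c\e$ around each point of $\mathcal R$. So for small $r$ and $(x,t)\in\mathcal R$,
\[
|DP(x)|\lesssim r+\frac1{r\,|B_{r\e}|}\int_{B_{r\e}(x)}|P|\,dy .
\]
Integrating, we get $\av{\one_{\mathcal R}|DP|^2}\lesssim r+r^{-1}\av{|P|}$. By \eqref{eq:comp}, the left hand side tends to zero. Since also $\av{Z^2}\to0$, we obtain $\av{|R|^2}\to0$, and hence $\av{zR\cdot X}\to0$. Finally, $k'(u)\mathcal N(Du)$ and $k'(u)\nu$ differ only on $\mathcal R'$. This proves \eqref{eq:rigid}.
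\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the subsequence of Lemma \ref{lem:comp}. Statement (ii) follows from \eqref{eq:comp}, because $t_\e\to0$. To prove (i), fix $T$ and let $v$ be given by Lemma \ref{lem:vel}.

\emph{Force and flux.} On $\{w\ge\eta\}$ we have $|a-g|^2+|a^{p-1}-g^{p-1}|^2\le C_\eta|P|$. There we may therefore replace $Du$ by $g(u)\nu$, and $A$ by $g(u)^{p-1}\nu$. The region $\{w<\eta\}$ and the terms containing derivatives of the cut-offs are controlled by \eqref{eq:force} and \eqref{eq:flux}. Apply \eqref{eq:vel} to truncations of $g$ and of $g^{p-1}$, and let $\eta\to0$. This gives
\begin{equation}\label{eq:limits}
\av{X\cdot\dv S}\to\frac{m_p}{c_p}\int v\cdot X\,d\mu,\qquad-\av{\one_I\,\omega zA\cdot X}\to\int\one_I\,v\cdot X\,d\mu .
\end{equation}
Compare the first limit with the last one in \eqref{eq:comp}. We find that, for almost every $t$, $\mu_t$ has mean curvature
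\[
H=v/\kappa\in L^2(\mu).
\]

\emph{Dissipation.} Let $\phi\ge0$ and $b\in C_c(-1,1)$, and let $X$ be continuous. We have $z^2\ge-2bz\,\nu\cdot X-b^2|X|^2$, and $\omega=1$ on $\spt b$ for small $\e$. By Lemmas \ref{lem:prof} and \ref{lem:vel},
\[
\liminf_{\e\to0}\av{\one_I\,\phi\,\omega z^2}\ge\frac1{c_p}\int\one_I\,\phi\Big(2\,v\cdot X\int_{-1}^1b\,du-|X|^2\int_{-1}^1\frac{b^2}g\,du\Big)d\mu .
\]
Let $b$ increase to $g$, and let $X\to v$ in $L^2(\mu)$. Then
\begin{equation}\label{eq:lsc}
\liminf_{\e\to0}\av{\one_I\,\phi\,\omega z^2}\ge\frac1\kappa\int\one_I\,\phi|v|^2\,d\mu=\kappa\int\one_I\,\phi|H|^2\,d\mu .
\end{equation}

\emph{Brakke's inequality.} Let $0<t_1<t_2\le T$, and integrate \eqref{eq:loc}, with weight $\omega$, over $I=(t_1,t_2)$. Passing to the limit by \eqref{eq:flux}, \eqref{eq:comp}, \eqref{eq:limits} and \eqref{eq:lsc} gives \eqref{eq:Brakke}.

If $t_1=0$, we argue in the same way on $(t_\e,t_2)$, and use \eqref{eq:loc} with weight $1$ on $(0,t_\e)$. It remains to check that the flux on $(0,t_\e)$ is negligible. By the Cauchy--Schwarz inequality, it suffices to show that
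\[
\int_0^{2\e}\!\!\int a^{2p-2}\,dm\,dt\to0 .
\]
For $p<2$, H\"older's inequality bounds this integral by $C\e^{2/q}$. For $p\ge2$, Lemma \ref{lem:reg}(i) gives $a^{2p-2}\lesssim(1+(\e^2/t)^{1-2/p})a^p$, and the integral is $O(\e)$. This completes the proof of (i).

\emph{The phases.} Let $\Psi'=g^{p-1}$ and $\Psi_1'=F^{1/2}$. Young's inequality gives $|\nabla\Psi(u)|\,dx\le e\,dm$. The Cauchy--Schwarz inequality gives
\[
\|\Psi_1(u(t))-\Psi_1(u(t'))\|_{L^1}\le E_0|t-t'|^{1/2}.
\]
Both $\Psi$ and $\Psi_1$ are homeomorphisms of $[-1,1]$ onto their images. By compactness in $BV$ and the Arzel\`a--Ascoli theorem, a further subsequence of $u^\e$ converges in $C([0,T];L^1)$ for every $T$. The limit takes only the values $\pm1$, since $\int F(u)\,dx\le\e E_0$. Lower semicontinuity of the total variation of $\Psi(u)$ gives (iii).
\end{proof}

We end with the consequences for the position of the layers. We use the inclusion theorem for Brakke flows: the support of an integral Brakke flow of hypersurfaces remains in the level set flow of its initial support (\cite[Section 10]{Ilm94}; see \cite{HW} for Riemannian manifolds).

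\begin{cor}\label{cor:level}
In the setting of Theorem \ref{thm:main}, let $\Gamma_t$ be the level set flow of a closed set $\Gamma_0\supset\spt\mu_0$. Then $\spt\mu_t\subset\Gamma_{\kappa t}$ for all $t\ge0$. Moreover, the limit of $u^\e$ is constant on each connected component of
\[
\{(x,t)\in\T\times[0,\infty):x\notin\Gamma_{\kappa t}\}.
\]
\end{cor}

\begin{proof}
The family $\mu_{t/\kappa}/c_p$ is an integral Brakke flow with mobility one, so the inclusion theorem applies. By Theorem \ref{thm:main}(iii), the limit of $u^\e$ has zero spatial gradient on the relatively open set above. It is also continuous in time with values in $L^1$. Hence it is locally constant there.
\end{proof}

For example, let $u_0^\e=\Phi((R-|x|)/\e)$ with $R<1/2$. Then $\spt\mu_0=\partial B_R$, and the corollary determines the limit completely. Thus the whole family $u^\e$ converges, and the positive phase at time $t$ is the ball of radius $(R^2-2(d-1)\kappa t)_+^{1/2}$. In the time variable of \eqref{eq:model}, this corresponds to the lifetime
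\[
\frac{R^2}{2(d-1)\kappa}\,\e^{-2},
\]
whether $n<p$, $n=p$ or $n>p$.

\end{document}
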